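\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[1]

\begin{document}
\title[Intersecting unrestricted integer partitions]{Intersecting unrestricted integer partitions:\\ the asymptotic maximum for every $t$}
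\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(n,t)$ be the largest size of a family of partitions of $n$ in which any two members have at least $t$ common parts. Borg conjectured that $M(n,t)=p(n-t)$, and Person and Schweser recently disproved this. We determine $M(n,t)$ asymptotically as $n-t\to\infty$, uniformly in $t$. In particular, for all $1\le t\le n$,
\[
 M(n,t)\asymp\min\bigl\{p(n),\ (n-t+1)^{(1-\log2)/2}\,p(n-t)\bigr\}.
\]
The density $M(n,t)/p(n)$ falls from $1$ to $0$ in a window of width $\sqrt n$ around $t=\frac{\sqrt6(1-\log2)}{2\pi}\sqrt n\log n$, and we identify its limiting profile.

We also show that a largest intersecting family omits $(C_1+o(1))n^{-9/8}e^{2\sqrt{\kappa n}}$ partitions, where $\kappa=\pi^2/8+(\log2)^2/2$ and $C_1$ is explicit. For each fixed $t$ we find the number of omitted partitions up to a constant factor.
\end{abstract}
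\maketitle

\section{Introduction}
Erd\H os, Ko and Rado~\cite{EKR} asked how many $k$-subsets of an $n$-set can pairwise share $t$ elements. For large $n$ the best choice is a \emph{star}, which consists of all sets through $t$ fixed points. Stars fail for smaller $n$. There the complete intersection theorem of Ahlswede and Khachatrian~\cite{AK} shows that one of the families proposed by Frankl~\cite{Frankl} is optimal. F\"uredi, Gerbner and Vizer~\cite{FGV} proved an analogue for multisets and observed that the question is an isodiametric problem in the $\ell_1$ metric.

Borg~\cite{Borg} posed the question for integer partitions. Let $P_n$ be the set of partitions of $n$, let $p(n)=|P_n|$, and let $m_\lambda(a)$ be the multiplicity of the part $a$ in $\lambda$. A family $\cF\subseteq P_n$ is \emph{$t$-intersecting} if
\[
 I(\lambda,\lambda'):=\sum_{a\ge1}\min\{m_\lambda(a),m_{\lambda'}(a)\}\ge t
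 \qquad\text{for all }\lambda,\lambda'\in\cF.
\]
Let $M(n,t)$ be the largest size of such a family. The partitions with at least $t$ ones form a star of size $p(n-t)$, and Borg conjectured that this star is always largest \cite[Conjectures~1.1 and~1.4]{Borg}.

Person and Schweser~\cite{PS} disproved both conjectures. For $d=n-t\to\infty$ they constructed $t$-intersecting families of size $(1+\Theta(d^{-1/2}))p(d)$. They also studied partitions into exactly $k$ parts. In that setting they proved that the star is largest when $n\ge Ak^3$, and they announced the same for $n\ge Ctk^2$. To our knowledge, no nontrivial general upper bound on $M(n,t)$ was known. In particular, it was open whether the star is optimal up to a factor $1+o(1)$, or even up to a constant factor.

We show that it is not, and we find the correct answer. Logarithms are natural, and
\[
 \alpha=\frac{\pi}{\sqrt6},\qquad \gamma=1-\log2 .
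\]

\begin{theorem}[Order of magnitude]\label{thm:order}
For all $1\le t\le n$, with absolute implied constants,
\[
 M(n,t)\asymp\min\bigl\{p(n),\ (n-t+1)^{\gamma/2}p(n-t)\bigr\}.
\]
\end{theorem}

Thus Borg's conjecture holds up to a polynomial factor, and the sharp exponent is $\gamma/2\approx0.153$.

The asymptotic formula involves a continuous version of the problem. Let $\mu_K$ be the joint law of $K$ independent exponential variables with rates $1,2,\dots,K$. Call $\cA\subseteq[0,\infty)^K$ \emph{$\tau$-intersecting} if $I(y,y'):=\sum_a\min\{y_a,y'_a\}\ge\tau$ for all $y,y'\in\cA$. Put
\[
 \phi_K(\tau)=\sup\{\mu_K(\cA):\cA\text{ is compact and $\tau$-intersecting}\},
 \qquad H_K=\sum_{a\le K}\frac1a .
\]
Each value of $\phi_K$ is given by a finite-dimensional concave maximization problem (Remark~\ref{rem:program}). For $d\ge1$, put
\[
 \beta=\frac{\alpha}{\sqrt d},\qquad
 t_*=\sum_{a,j\ge1}\bigl(2e^{-\beta aj}-1\bigr)_+ .
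\]
We will see that $\beta t_*=\frac\gamma2\log d+c_0+o(1)$ for an explicit constant $c_0$.

\begin{theorem}[Asymptotic formula for every $t$]\label{thm:main}
For every real $x$ the limit
\[
 \Phi(x)=\lim_{K\to\infty}\phi_K(x+\gamma H_K)
\]
exists, and the error at step $K$ is $O(K^{-1/3})$ uniformly in $x$. As $d=n-t\to\infty$, uniformly in $t\ge1$,
\begin{equation}\label{eq:main}
 M(n,t)=(1+o(1))\,e^{\beta t}\,\Phi\bigl(\beta(t-t_*)\bigr)\,p(n-t).
\end{equation}
The function $\Phi$ is continuous, nonincreasing and log-concave, and $0<\Phi<1$. It tends to $1$ as $x\to-\infty$, and $e^x\Phi(x)$ has a finite positive limit $\Phi_\infty$ as $x\to\infty$.
\end{theorem}

\begin{corollary}[Phase transition]\label{cor:phase}
Let $t_c(n)=\frac{\gamma}{2\alpha}\sqrt n\log n$.
\begin{enumerate}
\item If $\alpha(t-t_c(n))/\sqrt n\to y\in[-\infty,\infty]$, then $M(n,t)/p(n)\to\Phi(y-c_0)$, where $\Phi(-\infty)=1$ and $\Phi(\infty)=0$.
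\item If $d=n-t\to\infty$ and $(t-t_c(d))/\sqrt d\to\infty$, then $M(n,t)\sim e^{c_0}\Phi_\infty\,d^{\gamma/2}p(d)$.
\end{enumerate}
\end{corollary}

For fixed $t$ even the star has density tending to one, so the real question is how few partitions must be omitted. For $t=1$ the star omits a proportion $\Theta(n^{-1/2})$, and the family of~\cite{PS} omits a proportion $\Theta(n^{-1})$. The optimal proportion is much smaller. Put
\[
 \kappa=\frac{\pi^2}8+\frac{(\log2)^2}2,\qquad
 \Delta=\frac{\zeta(3)}{64}\bigl(28\pi^2+48(\log2)^2-3\zeta(3)\bigr),\qquad
 C_1=\frac{\kappa^{9/8}}{2^{3/4}\pi^{5/4}\sqrt\Delta}.
\]
Then $C_1\approx0.093$ and $2\sqrt\kappa\approx2.428$. For comparison, $\log p(n)\sim2\alpha\sqrt n$ with $2\alpha\approx2.565$.

\begin{theorem}[The omitted partitions]\label{thm:omit}
As $n\to\infty$,
\[
 p(n)-M(n,1)\sim C_1\,n^{-9/8}e^{2\sqrt{\kappa n}} .
\]
This is attained asymptotically by a weighted majority family, in which a part value $a$ has weight $\bigl(-\log(e^{a\sqrt{\kappa/n}}-1)\bigr)_+$. For every fixed $t\ge1$,
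\[
 p(n)-M(n,t)\asymp_t n^{(t-10)/8}e^{2\sqrt{\kappa n}} .
\]
\end{theorem}

\subsection*{Proof strategy}
Following Fristedt~\cite{Fristedt}, we regard the multiplicities of a random partition as independent geometric variables conditioned on their weighted sum. Our upper bounds on $M(n,t)$ in Theorems~\ref{thm:order} and~\ref{thm:main} come from a two-function inequality. Its one-dimensional extremizers correspond to Frankl-type families, and it tensorizes in the same way as Maurey's property $(\tau)$~\cite{Maurey}. It shows that the parts larger than $K$ contribute an almost deterministic amount to the intersection. The $K$ smallest part values are left with the continuous problem.

Theorem~\ref{thm:omit} starts from a known idea. Under a product measure, one keeps the more likely set from each complementary pair, and this gives a majority rule with log-odds weights. See~\cite{FFFLO} for intersecting families under product measures and~\cite{AW} for this rule in the language of quorum systems. The difficulty here is that a partition has no complement in $P_n$. We replace complementation by a coupling of two partitions of $n$ with no common part.

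\subsection*{Organization}
Section~\ref{sec:tools} contains the product inequality and the random model, and Section~\ref{sec:estimates} derives a counting bound from them. Theorems~\ref{thm:order} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:omit} in Section~\ref{sec:omit}. Section~\ref{sec:conclude} lists what remains open.

\subsection*{Statement on AI use}
This paper was written by an AI system. The proofs have not been refereed or checked by machine.

\section{A product inequality and random partitions}\label{sec:tools}

We identify a partition with its vector of multiplicities. We write $|\lambda|$ for its number of parts, $\sigma(\lambda)$ for their sum, and $\uplus$ for the sum of multisets. The letters $C,c$ denote positive absolute constants that may change from line to line.

\subsection{The product inequality}
For $r\in\R$ and $x\ge0$, put $Y_r(x)=2\min\{x,r\}-r$. Then
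\begin{equation}\label{eq:frankl}
 Y_r(x)\le x,\qquad \min\{x,y\}\ge\tfrac12\bigl(Y_r(x)+Y_r(y)\bigr).
\end{equation}
For $\theta>0$ and a finite measure $\nu$ on $\mathbb N_0$, define
\[
 \Gamma(\nu)=\sup_{r\in\R}\int e^{\theta Y_r}\,d\nu .
\]
It suffices to consider $r\ge0$, since $Y_r<Y_0$ for $r<0$.

\begin{lemma}[Product inequality]\label{lem:product}
Let $\nu=\nu_1\otimes\dots\otimes\nu_J$ be a product of nonzero finite measures on $\mathbb N_0$. Let $f,g\ge0$ be finitely supported functions on $\mathbb N_0^J$ with $f(x)g(y)\le e^{2\theta I(x,y)}$ for all $x,y$. Then
\[
 \int f\,d\nu\int g\,d\nu\le\prod_{a=1}^J\Gamma(\nu_a)^2 .
\]
\end{lemma}
\begin{proof}
Let $J=1$. We may assume that $F=\max f$ and $G=\max g$ are positive. Define $r$ by $FG=e^{2\theta r}$. Then $f(x)G\le e^{2\theta x}$ and $f(x)G\le e^{2\theta r}$, so $f(x)\le G^{-1}e^{2\theta\min\{x,r\}}$. Similarly $g(y)\le F^{-1}e^{2\theta\min\{y,r\}}$. Integrating and multiplying gives the bound $(\int e^{\theta Y_r}d\nu)^2$.

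For $J>1$, let $\bar f(u)$ and $\bar g(v)$ be the integrals of $f(\cdot,u)$ and $g(\cdot,v)$ over the first $J-1$ coordinates. Induction, applied to $f(\cdot,u)$ and $e^{-2\theta\min\{u,v\}}g(\cdot,v)$, gives
\[
 \bar f(u)\bar g(v)\le e^{2\theta\min\{u,v\}}\prod_{a<J}\Gamma(\nu_a)^2 .
\]
Now apply the case $J=1$.
\end{proof}

\subsection{The continuous problem}
We use Pr\'ekopa's theorem~\cite{Prekopa}: if $\mu$ has a log-concave density, then $\mu((1-s)\cA+s\cA')\ge\mu(\cA)^{1-s}\mu(\cA')^s$ for compact $\cA,\cA'$ and $0<s<1$.

\begin{lemma}\label{lem:phi}
The function $\phi_K$ is nonincreasing and log-concave, and it equals $1$ on $(-\infty,0]$. For $\delta\ge0$ we have $\phi_K(\tau+\delta)\ge e^{-\delta}\phi_K(\tau)$. In particular, $\phi_K$ is $1$-Lipschitz.
\end{lemma}
\begin{proof}
Translating a set by $\delta$ in the first coordinate raises all intersections by $\delta$ and multiplies its measure by $e^{-\delta}$. The function $I$ is jointly concave. Hence, if $\cA$ is $\tau$-intersecting and $\cA'$ is $\tau'$-intersecting, then $(1-s)\cA+s\cA'$ is $((1-s)\tau+s\tau')$-intersecting. Pr\'ekopa's theorem now gives log-concavity. The remaining claims are immediate.
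\end{proof}

\begin{remark}\label{rem:program}
Write $y(S)=\sum_{a\in S}y_a$. Then $I(y,y')=\min_{S\subseteq[K]}(y(S)+y'(S^c))$. So a set is $\tau$-intersecting exactly when it lies in a polyhedron $\{y\ge0:y(S)\ge f(S)\text{ for all }S\}$ with $f(S)+f(S^c)\ge\tau$ for all $S$. By Pr\'ekopa's theorem, the logarithm of the measure of this polyhedron is concave in $f\in\R^{2^K}$.
\end{remark}

\subsection{The geometric model}
We call $\xi$ \emph{geometric with parameter $q$} if $\Pp(\xi\ge j)=q^j$ for all integers $j\ge0$. Until the end of Section~\ref{sec:main}, let $\beta=\alpha/\sqrt d$, and let $X_1,X_2,\dots$ be independent and geometric with parameters $e^{-\beta a}$. Regard $X=(X_a)$ as a partition and put $N=\sigma(X)$. Then $\Pp(X=\lambda)=e^{-\beta\sigma(\lambda)}/Z$, where $Z=\prod_a(1-e^{-\beta a})^{-1}$. Given $N=n$, the partition $X$ is therefore uniform on $P_n$.

We use the classical asymptotics~\cite{HR}
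\begin{equation}\label{eq:HR}
 p(m)\sim\frac{e^{2\alpha\sqrt m}}{4\sqrt3\,m}\quad(m\to\infty),\qquad
 \prod_{a\ge1}(1-e^{-za})^{-1}\sim\sqrt{\frac z{2\pi}}\,e^{\alpha^2/z}\quad(z\downarrow0).
\end{equation}
They imply that, uniformly for integers $|s|\le d^{2/3}$,
\begin{equation}\label{eq:shift}
 p(d+s)\sim e^{\beta s}p(d),\qquad
 \Pp(N=d+s)\sim\frac{p(d)}{Ze^{\beta d}}\asymp\beta^{3/2}.
\end{equation}

Put
\[
 \psi_a=\sum_{j\ge1}(2e^{-\beta aj}-1)_+,\qquad T_K=\sum_{a>K}\psi_a,
\]
so that $T_0=t_*$. Since $\int_0^\infty(2e^{-x}-1)_+\,dx=\gamma$, we have $\beta\psi_a\to\gamma/a$ for fixed $a$. Hence, for fixed $K$,
\begin{equation}\label{eq:TK}
 \beta(t_*-T_K)\to\gamma H_K .
\end{equation}
Dirichlet's estimate says that $\#\{(a,j):aj\le y\}=y\log y+(2\gamma_{\rm E}-1)y+O(\sqrt y)$, where $\gamma_{\rm E}$ is Euler's constant. Partial summation gives
\begin{equation}\label{eq:tstar}
 \beta t_*=\frac\gamma2\log d+c_0+o(1),\qquad
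 c_0=\gamma(2\gamma_{\rm E}-\log\alpha)+\int_0^{\log2}(2e^{-x}-1)\log x\,dx .
\end{equation}

\section{Uniform estimates for intersecting families}\label{sec:estimates}

Throughout this section $\Lambda\ge1$, and $\Gamma$ is defined with $\theta=\Lambda\beta$.

\begin{lemma}[One coordinate]\label{lem:one}
Let $\nu_a$ be the law of $X_a$.
\begin{enumerate}
\item If $a>\Lambda$, then $\Gamma(\nu_a)\le a/(a-\Lambda)$.
\item If $a\ge4\Lambda$, then $\Gamma(\nu_a)\le\exp(\theta\psi_a+8\Lambda^2/a^2)$.
\item If $\Lambda=3/2$ and $\nu$ is the restriction of $\nu_1$ to $[0,s]$, then $\Gamma(\nu)\le2e^{\beta s/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (3) use $Y_r(x)\le x$. This gives, respectively, the bounds
\[
 \frac{1-e^{-\beta a}}{1-e^{-\beta(a-\Lambda)}}\le\frac a{a-\Lambda}
 \qquad\text{and}\qquad
 (1-e^{-\beta})\sum_{0\le x\le s}e^{\beta x/2}\le2e^{\beta s/2}.
\]
For (2), let $r\ge0$ and $Y=Y_r(X_a)$. We have $Y=\sum_{j\ge1}r_j(2\cdot\mathbf 1_{X_a\ge j}-1)$ with $r_j=\min\{1,(r-j+1)_+\}\in[0,1]$. Therefore $\E Y\le\psi_a$. Let $X_a'$ be an independent copy of $X_a$, and put $Y'=Y_r(X_a')$. Jensen's inequality and the bound $|Y-Y'|\le2|X_a-X_a'|$ give
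\[
 \E e^{\theta(Y-\E Y)}\le\E\cosh\bigl(\theta(Y-Y')\bigr)
 \le\E e^{2\theta(X_a-X_a')}
 =\Bigl(1-\frac{\sinh^2\theta}{\sinh^2(\beta a/2)}\Bigr)^{-1}.
\]
As $\sinh(z)/z$ is increasing for $z>0$, the last fraction is at most $4\Lambda^2/a^2\le1/4$. The claim follows from $(1-z)^{-1}\le e^{2z}$ on $[0,1/4]$.
\end{proof}

The next lemma lets us condition on $N$ without losing a power of $n$.

\begin{lemma}[Anticoncentration]\label{lem:anti}
Let $\xi_a$, $a\in S$, be independent and geometric with parameters at least $q$. Then
\begin{equation}\label{eq:char}
 \bigl|\E e^{is\sum_{a\in S} a\xi_a}\bigr|\le\exp\Bigl(-\frac q3\sum_{a\in S}(1-\cos as)\Bigr).
\end{equation}
For large $J$ and $|s|\le\pi$,
\begin{equation}\label{eq:cos}
 \sum_{J<a\le2J}(1-\cos as)\ge c\min\{J^3s^2,J\}.
\end{equation}
Hence, if $S$ contains all integers in $(J,2J]$ and $J$ is large in terms of $q$, then
\begin{equation}\label{eq:point}
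 \max_m\Pp\Bigl(\sum_{a\in S}a\xi_a=m\Bigr)\le Cq^{-1/2}J^{-3/2}.
\end{equation}
\end{lemma}
\begin{proof}
If $\xi$ has parameter $q'\ge q$, then
\[
 |\E e^{iz\xi}|^{-2}=1+\frac{2q'(1-\cos z)}{(1-q')^2}\ge1+2q(1-\cos z)\ge e^{2q(1-\cos z)/3}.
\]
This proves \eqref{eq:char}. For $|s|\le\pi/(2J)$, the bound \eqref{eq:cos} follows from $1-\cos z\ge2z^2/\pi^2$ on $[-\pi,\pi]$. For larger $|s|$ it follows from $|\sum\cos as|\le|\sin(Js/2)/\sin(s/2)|\le(1-c)J$. Fourier inversion gives \eqref{eq:point}. Only the variables with $J<a\le2J$ were needed for this last bound.
\end{proof}

Take $J=\lfloor1/\beta\rfloor$ in \eqref{eq:point} and use \eqref{eq:shift}. For large $d$ and $|n-d|\le d^{2/3}$, every event $E$ determined by $X_1,\dots,X_J$ then satisfies
\begin{equation}\label{eq:dominate}
 \Pp(E\mid N=n)\le C\,\Pp(E).
\end{equation}

\begin{proposition}[Counting bound]\label{prop:count}
Fix $\Lambda,R\ge1$, let $d$ be large in terms of $\Lambda$ and $R$, and put $J=\lfloor R/\beta\rfloor$. Let $\nu=\bigotimes_a\nu_a$, where $\nu_a$ is any nonzero finite measure for $a\le J$ and is the law of $X_a$ for $a>J$. Suppose that $\cF\subseteq P_m$ and $\cG\subseteq P_{m'}$ satisfy $I(\lambda,\lambda')\ge s$ for all $\lambda\in\cF$ and $\lambda'\in\cG$. Then
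\[
 \sqrt{\nu(\cF)\nu(\cG)}\le C\beta^{3/2}\exp\bigl(R+C\Lambda e^{-R}-\theta s\bigr)\prod_{a\le J}\Gamma(\nu_a).
\]
\end{proposition}
\begin{proof}
Write a partition as $(x,z)$, where $x$ records the parts at most $J$ and $z$ records the others. Put $h(x)=\min\{|z|:(x,z)\in\cF\}$ and $f(x)=e^{\theta(s-h(x))}$, with $f(x)=0$ if no such $z$ exists. Define $h'$ and $g$ from $\cG$ in the same way. The hypothesis gives
\[
 s\le I(x,y)+\min\{h(x),h'(y)\}\le I(x,y)+\tfrac12\bigl(h(x)+h'(y)\bigr).
\]
Thus $f(x)g(y)\le e^{2\theta I(x,y)}$.

Let $X^{>}=(X_a)_{a>J}$ and $B=\max_u\E\bigl[e^{\theta|X^>|};\,\sigma(X^>)=u\bigr]$. For fixed $x$, every $z$ with $(x,z)\in\cF$ has $|z|\ge h(x)$ and $\sigma(z)=m-\sigma(x)$. These $z$ therefore have total probability at most $e^{-\theta h(x)}B$. It follows that
\[
 \nu(\cF)\le Be^{-\theta s}\int f\,d(\nu_1\otimes\dots\otimes\nu_J),
\]
and similarly for $\cG$. By Lemma~\ref{lem:product}, it remains to bound $B$.

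Weighting by $e^{\theta|X^>|}$ changes the geometric parameters to $e^{\theta-\beta a}$. The normalizing factor is
\[
 \prod_{a>J}\frac{1-e^{-\beta a}}{1-e^{\theta-\beta a}}
 \le\exp\Bigl(C\theta\sum_{a>J}e^{-\beta a}\Bigr)\le\exp(C\Lambda e^{-R}).
\]
The new parameters are at least $e^{-2R}$ for $J<a\le2J$. By \eqref{eq:point}, the point probabilities of $\sigma(X^>)$ under the new law are at most $Ce^R\beta^{3/2}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:order} and~\ref{thm:main}}\label{sec:main}

\subsection{The critical window}
\begin{proposition}\label{prop:window}
The limit $\Phi$ exists, and $|\Phi(x)-\phi_K(x+\gamma H_K)|\le CK^{-1/3}$ for all $x$ and $K$. If $d\to\infty$ and $\beta(t-t_*)\to x\in\R$, then $M(n,t)/p(n)\to\Phi(x)$. Moreover, $\Phi(x)<1$.
\end{proposition}
\begin{proof}
Consider a sequence with $d\to\infty$ and $\beta(t-t_*)\to x$. Such sequences exist for every $x$. Fix $K\ge16$, and put $\tau=x+\gamma H_K$ and $\delta=K^{-1/3}$. By \eqref{eq:TK},
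\[
 \beta(t-T_K)\to\tau .
\]
Call $(m_\lambda(1),\dots,m_\lambda(K))$ the \emph{head} of $\lambda$. For uniform $\lambda\in P_n$, the head dominates $(j_1,\dots,j_K)$ with probability $p(n-\sum aj_a)/p(n)$. Since $t=O(\sqrt d\log d)$, it follows from \eqref{eq:shift} that $\beta$ times the head converges in distribution to $\mu_K$.

\emph{The upper bound.}
Let $\cF\subseteq P_n$ be $t$-intersecting. Call $u\in\mathbb N_0^K$ \emph{heavy} if
\[
 \Pp\bigl(X\in\cF\mid(X_1,\dots,X_K)=u\bigr)\ge K^{-1}\Pp(N=n).
\]
The members of $\cF$ whose head is not heavy make up a proportion at most $1/K$ of $P_n$.

Let $\cF_u$ be obtained from the members with head $u$ by deleting the head. For heavy $u,v$, apply Proposition~\ref{prop:count} to $\cF_u$ and $\cF_v$ with
\[
 s=t-I(u,v),\qquad\Lambda=\sqrt K,\qquad R=\log K.
\]
For $a\le K$ let $\nu_a$ be the unit mass at $0$, so that $\Gamma(\nu_a)=1$. For $a>K$ let $\nu_a$ be the law of $X_a$. As $K\ge4\Lambda$, Lemma~\ref{lem:one}(2) bounds the product of the $\Gamma(\nu_a)$ by $e^{\theta T_K+8}$. With \eqref{eq:shift} we obtain
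\[
 c/K\le CK\exp\bigl(-\sqrt K\,\beta(t-T_K-I(u,v))\bigr).
\]
Since $K^{-1/2}\log K\le C\delta$, for large $d$ we have
\begin{equation}\label{eq:heavy}
 I(\beta u,\beta v)\ge\tau-C\delta\qquad\text{for all heavy }u,v .
\end{equation}

Divide $[0,\infty)^K$ into half-open cubes of side $K^{-2}$. Let $\cA$ be the union of the cubes that contain a point $\beta u$ with $u$ heavy. Its closure is compact and $(\tau-C\delta-1/K)$-intersecting. The probability that the scaled head lies in a given cube converges to the $\mu_K$-measure of that cube. By Scheff\'e's lemma, this convergence is uniform over all unions of cubes. Hence, by Lemma~\ref{lem:phi},
\[
 \limsup\frac{M(n,t)}{p(n)}\le\frac1K+\phi_K(\tau-C\delta-1/K)\le\phi_K(\tau)+C\delta .
\]

\emph{The lower bound.}
Put $r_a=\lfloor(\log2)/(\beta a)\rfloor$ and $S_K(\lambda)=\sum_{a>K}Y_{r_a}(m_\lambda(a))$. Then $\E Y_{r_a}(X_a)=\psi_a$ and $\Var Y_{r_a}(X_a)\le4\Var X_a\le4(\beta a)^{-2}$. Thus
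\begin{equation}\label{eq:moments}
 \E S_K(X)=T_K,\qquad \Var S_K(X)\le\frac4{\beta^2}\sum_{a>K}\frac1{a^2}.
\end{equation}
The function $S_K$ depends only on parts at most $1/\beta$. By Chebyshev's inequality and \eqref{eq:dominate}, the condition
\begin{equation}\label{eq:bulk}
 S_K(\lambda)\ge T_K-\delta/\beta
\end{equation}
fails for a proportion at most $C/(K\delta^2)=C\delta$ of $P_n$.

Let $\cA$ be compact and $(\tau+2\delta)$-intersecting, and let $\cA'$ be its open $K^{-2}$-neighbourhood in the maximum norm. Consider the partitions in $P_n$ that satisfy \eqref{eq:bulk} and whose scaled head lies in $\cA'$. By \eqref{eq:frankl}, any two of them have at least
\[
 (\tau+2\delta-1/K)/\beta+T_K-\delta/\beta
\]
common parts. This is at least $t$ for large $d$, because $\delta>1/K$. Since $\cA'$ is open, the lower limit of the density of this family is at least $\mu_K(\cA)-C\delta$. Therefore
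\[
 \liminf\frac{M(n,t)}{p(n)}\ge\phi_K(\tau+2\delta)-C\delta\ge\phi_K(\tau)-C\delta .
\]

\emph{Conclusion.}
For every $K\ge16$, all limit points of $M(n,t)/p(n)$ lie within $CK^{-1/3}$ of $\phi_K(x+\gamma H_K)$. So both sequences converge to the same number $\Phi(x)$, and the stated rate holds.

Finally, choose $K$ so large that the right side of \eqref{eq:heavy} exceeds $1$. Taking $u=v$ shows that no head with $\beta\sum u_a\le1$ is heavy. The probability of such a head tends to $\eta=\mu_K(\sum y_a\le1)>0$, both for $X$ and for a uniform member of $P_n$. Hence $\Phi(x)\le1-\eta+\eta/K<1$.
\end{proof}

By Lemma~\ref{lem:phi}, $\Phi$ is continuous, nonincreasing and log-concave, and $e^x\Phi(x)$ is nondecreasing. Also $\Phi(x)\ge1-CK^{-1/3}$ for $x\le-\gamma H_K$. Thus $\Phi(x)\to1$ as $x\to-\infty$, and consequently $\Phi>0$ everywhere.

\subsection{Outside the window}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
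It suffices to prove \eqref{eq:main} along sequences on which $d\to\infty$ and $x=\beta(t-t_*)$ has a limit in $[-\infty,\infty]$. If $x$ is bounded above, then $p(n)\sim e^{\beta t}p(d)$ by \eqref{eq:shift}. The case of a finite limit is therefore Proposition~\ref{prop:window}. In the other two cases, fix $y\in\R$ and put $t'=\lceil t_*+y/\beta\rceil$.

\emph{The case $x\to-\infty$.}
Eventually $t\le t'$, and so $M(n,t)\ge M(n,t')$. We have $n-t'=d+O(\sqrt d\log d)$. By \eqref{eq:tstar}, Proposition~\ref{prop:window} applies to the pair $(n,t')$ with limit $y$. Thus $\liminf M(n,t)/p(n)\ge\Phi(y)$. Letting $y\to-\infty$ gives $M(n,t)\sim p(n)$, as required.

\emph{The case $x\to\infty$.}
Eventually $s=t-t'$ is positive. Put $n'=d+t'$. By Proposition~\ref{prop:window} and \eqref{eq:shift},
\[
 M(n',t')\sim e^y\Phi(y)\,e^{\beta t_*}p(d).
\]
Adding $s$ ones to each member of a family shows that $M(n,t)\ge M(n',t')$.

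Conversely, let $\cF\subseteq P_n$ be $t$-intersecting. Deleting $s$ ones shows that at most $M(n',t')$ members contain at least $s$ ones. Let $\cF'$ consist of the other members. Apply Proposition~\ref{prop:count} to the pair $\cF',\cF'$ with $\Lambda=3/2$ and $R=1$. Here $\nu_1$ is the law of $X_1$ restricted to $[0,s]$, and $\nu_a$ is the law of $X_a$ for $a\ge2$. Use Lemma~\ref{lem:one}(3) for $a=1$, part (1) for $2\le a\le5$, and part (2) for $a\ge6$. This gives
\[
 \Pp(X\in\cF')\le C\beta^{3/2}\exp\bigl(-\tfrac32\beta t+\tfrac12\beta s+\tfrac32\beta t_*\bigr).
\]
Since $|\cF'|=Ze^{\beta n}\Pp(X\in\cF')$ and $Ze^{\beta d}\beta^{3/2}\asymp p(d)$, we get
\[
 |\cF'|\le Cp(d)\,e^{\beta t_*}e^{-\beta(t'-t_*)/2}\le Ce^{-y/2}e^{\beta t_*}p(d).
\]
For every $y$, therefore, all limit points of $M(n,t)/(e^{\beta t_*}p(d))$ lie in the interval
\[
 \bigl[e^y\Phi(y),\ e^y\Phi(y)+Ce^{-y/2}\bigr].
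\]
It follows that the positive nondecreasing function $e^y\Phi(y)$ is bounded. It has a limit $\Phi_\infty$ as $y\to\infty$, and $M(n,t)\sim\Phi_\infty e^{\beta t_*}p(d)$. This is \eqref{eq:main}, because $e^{\beta t}\Phi(x)=e^{\beta t_*}e^x\Phi(x)$.
\end{proof}

Corollary~\ref{cor:phase} follows from Theorem~\ref{thm:main}, \eqref{eq:shift} and \eqref{eq:tstar}. For infinite $y$ in part (1), use also that $M(n,t)$ is nonincreasing in $t$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Theorem~\ref{thm:main} gives $\Phi(x)\asymp\min\{1,e^{-x}\}$. For $d$ above an absolute constant, \eqref{eq:main} and \eqref{eq:shift} yield
\[
 M(n,t)\asymp e^{\beta\min\{t,t_*\}}p(d)\asymp\min\{p(n),\,p(d+\lfloor t_*\rfloor)\}.
\]
Moreover $p(d+\lfloor t_*\rfloor)\asymp d^{\gamma/2}p(d)$ by \eqref{eq:tstar}.

Now let $d$ be bounded. Every member of a $t$-intersecting family has at least $t$ parts, and at most $p(j)$ partitions of $n$ have exactly $n-j$ parts. So $1\le M(n,t)\le\sum_{j\le d}p(j)$, and both sides of the claimed estimate are of order one.
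\end{proof}

\begin{remark}\label{rem:balls}
The order of magnitude is attained by a Frankl-type family
\[
 \{\lambda\in P_n:2I(\lambda,Q)\ge|Q|+t\}.
\]
Let $Q$ have multiplicities $r_a=\lfloor(\log2)/(\beta a)\rfloor$, so that $2I(\lambda,Q)-|Q|=S_0(\lambda)$. By \eqref{eq:moments} with $K=0$ and by \eqref{eq:dominate}, the family has density at least $1/2$ when $t\le t_*-C/\beta$. For larger $t$ and the same $d$, add the required number of ones both to $Q$ and to the partitions.
\end{remark}

\section{Proof of Theorem~\ref{thm:omit}}\label{sec:omit}

\subsection{A symmetrized model}
Put $b=\sqrt{\kappa/n}$ and
\[
 w(x)=-\log(e^x-1),\qquad u(x)=\frac x{2(1-e^{-x})},\qquad w_a=w(ab),\qquad u_a=\frac{u(ab)}b .
\]
Let $L$ be either of
\[
 L_0=\lfloor(\log2)/b\rfloor,\qquad L_1=L_0+\lfloor b^{-3/5}\rfloor .
\]
We use $L_0$ for the constructions, since $w_a\ge0$ for $a\le L_0$. We use $L_1$ to prove that they are optimal.

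The \emph{sign vector} $\eps\in\{\pm1\}^L$ of a partition has $\eps_a=1$ exactly when $a$ is a part. Put
\[
 W=\sum_{a\le L}\eps_aw_a,\qquad U=\sum_{a\le L}\eps_au_a .
\]
We now use a different random partition $X$. Take $\eps$ uniformly at random and, independently, take independent geometric variables $\xi_a$ with parameters $e^{-ab}$. Set
\[
 X_a=\tfrac12(1+\eps_a)(1+\xi_a)\quad(a\le L),\qquad X_a=\xi_a\quad(a>L),\qquad N=\sigma(X).
\]
Checking one coordinate at a time gives
\begin{equation}\label{eq:model}
 \Pp(X=\lambda)=\frac{e^{-b\sigma(\lambda)-W(\lambda)/2}}{Z_L},\qquad
 Z_L=\prod_{a\le L}2e^{w_a/2}\prod_{a>L}(1-e^{-ab})^{-1}.
\end{equation}
Write $\rho_m(\eps)=\Pp(N=m\mid\eps)$. Then the number of partitions of $m$ with sign vector $\eps$ is
\begin{equation}\label{eq:number}
 2^{-L}Z_L\,e^{bm+W/2}\rho_m(\eps).
\end{equation}
Let $\Pp_{m,\eps}$ be the uniform distribution on these partitions. It is the law of $X$ given $\eps$ and $N=m$. By \eqref{eq:point} with $J=L$,
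\begin{equation}\label{eq:tailpoint}
 \Pp(N=m\mid X_1,\dots,X_L)\le Cb^{3/2}\qquad\text{for every }m .
\end{equation}

\begin{lemma}[Normalization and moments]\label{lem:norm}
For both choices of $L$,
\[
 Z_Le^{bn}\sim B:=2^{-1/2}\Bigl(\frac b{2\pi}\Bigr)^{1/4}e^{2\sqrt{\kappa n}},\quad
 \E N=n+O(b^{-6/5}),\quad
 \E\Var(N\mid\eps)\sim V:=2\kappa b^{-3}.
\]
\end{lemma}
\begin{proof}
Let $G(x)=-\log(1-e^{-x})$. Let $F=\log2+w/2$ on $(0,\log2]$ and $F=G$ on $[\log2,\infty)$. The function $F$ is continuously differentiable, and $F-G/2=\log2-x/2$ on $(0,\log2]$. We have
\[
 \int_0^\infty G=\frac{\pi^2}6,\qquad
 \int_{\log2}^\infty G=\operatorname{Li}_2(1/2)=\frac{\pi^2}{12}-\frac{(\log2)^2}2,
\]
and these values give $\int_0^\infty F=\kappa$.

Let $L=L_0$. Apply \eqref{eq:HR} to $G/2$ and the trapezoidal rule to $F-G/2$. This yields
\[
 \log Z_L=\sum_{a\ge1}F(ab)=\frac\kappa b+\frac14\log\frac b{2\pi}-\frac{\log2}2+o(1).
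\]
Also $\E N=-\sum_aaF'(ab)$ and $\E\Var(N\mid\eps)=\sum_aa^2F''(ab)$, with the left derivative at $\log 2$. Integration by parts gives $-\int xF'=\kappa$ and $\int x^2F''=2\kappa$. Since $xF'(x)$ has bounded variation, $\E N=\kappa b^{-2}+O(b^{-1})=n+O(b^{-1})$. Likewise $\E\Var(N\mid\eps)\sim V$.

For $L_0<a\le L_1$ we have $|w_a|\le Cb^{2/5}$. Passing to $L_1$ divides $Z_L$ by $\prod\cosh(w_a/2)=1+O(b^{1/5})$. It changes $\E N$ by $\sum\frac a2(1-e^{w_a})=O(b^{-6/5})$, and it changes the expected conditional variance by $O(b^{-13/5})$.
\end{proof}

\subsection{Local estimates}
Define
\[
 g(\eps)=(2\pi V)^{-1/2}e^{-U^2/(2V)} .
\]
Note that $g(-\eps)=g(\eps)\le Cb^{3/2}$.

\begin{lemma}[Typical sign vectors]\label{lem:local}
There is a set $\cE=-\cE$ of sign vectors with $\Pp(\eps\notin\cE)=O(b^{10})$ such that the following hold uniformly for $\eps\in\cE$.
\begin{enumerate}
\item For $|s|\le\pi$ we have $\bigl|\E[e^{is\sum_{a\le L}aX_a}\mid\eps]\bigr|\le\exp(-c\min\{b^{-3}s^2,b^{-1}\})$.
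\item For $|m-n|\le1/b$ we have $\rho_m(\eps)=g(\eps)+o(b^{3/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $J=\lfloor L/2\rfloor$ and $v_a=\Var(a\xi_a)\le b^{-2}$. Let $\cE$ be defined by the conditions
\[
 \Bigl|\sum_{a\le L}\eps_av_a\Bigr|\le b^{-13/5},\qquad
 \sup_{s\in\R}\Bigl|\sum_{J<a\le2J}\eps_ae^{ias}\Bigr|\le b^{-3/5}.
\]
The trigonometric sum is $b^{-2}$-Lipschitz in $s$, so it can be controlled on a net of $O(b^{-2})$ points. Hoeffding's inequality gives $\Pp(\eps\notin\cE)\le Cb^{-2}\exp(-cb^{-1/5})$.

Let $\eps\in\cE$ and $S=\{a\in(J,2J]:\eps_a=1\}$. Then $|S|\ge J/3$, and
\[
 \sum_{a\in S}(1-\cos as)=\frac12\sum_{J<a\le2J}(1-\cos as)+O(b^{-3/5}).
\]
So \eqref{eq:cos} holds for the sum over $S$, with a smaller $c$. Indeed, use the first fact when $|s|\le\pi/(2J)$ and the second otherwise. Now \eqref{eq:char} gives (1).

Given $\eps\in\cE$, the variable $N$ is a sum of independent terms. By Lemma~\ref{lem:norm}, its mean is $\E N+U=n+U+o(b^{-3/2})$ and its variance is $(1+o(1))V$. The third absolute central moments of the terms sum to at most
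\[
 C\sum_a\frac{a^3e^{-ab}}{(1-e^{-ab})^3}=O(b^{-4})=o(V^{3/2}).
\]
By Lyapunov's theorem, the characteristic function of $(N-n-U)/\sqrt V$ tends to $e^{-s^2/2}$, uniformly in $\eps\in\cE$. Part (1) justifies dominated convergence in the Fourier inversion formula, and (2) follows.
\end{proof}

\begin{lemma}[Summing over sign vectors]\label{lem:signs}
For every real $y$,
\begin{equation}\label{eq:Wpoint}
 \E\bigl[e^{-|W-y|/2}\bigm|\eps_a,\ a\le L_0/2\bigr]\le Cb^{1/2}.
\end{equation}
If $y=o(b^{-1/2})$, then
\begin{equation}\label{eq:Wsum}
 \E\bigl[e^{-|W-y|/2}g(\eps)\bigr]\sim\frac{2b^2}{\pi\sqrt\Delta}.
\end{equation}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:sin}
 \sum_{L_0/2<a\le L_0}\sin^2(sw_a)\ge c\min\{s^2/b,\,b^{-2/5}\}\qquad(0<|s|\le b^{-3/5}).
\end{equation}
Put $h=\min\{1,1/|s|\}$. At least $ch/b$ integers $a$ satisfy $h/8\le\log2-ab\le h/4$. We have $w(\log2)=0$ and $2\le|w'|\le3$ on $[\log2-1/4,\log2]$. So these integers satisfy $h/4\le w_a\le h$, and they contribute at least $cs^2h^3/b$. This proves \eqref{eq:sin}.

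We use the identity
\[
 e^{-|x|/2}=\frac1{2\pi}\int_\R\frac{e^{isx}}{s^2+1/4}\,ds
\]
and the bound $|\cos z|\le e^{-(\sin^2z)/2}$. The range $|s|>b^{-3/5}$ contributes $O(b^{3/5})$ to the left side of \eqref{eq:Wpoint}. By \eqref{eq:sin}, the remaining range contributes $O(b^{1/2})$.

Writing $g$ as a Fourier integral as well, the left side of \eqref{eq:Wsum} becomes
\[
 \frac1{4\pi^2}\iint\frac{e^{-isy-Vr^2/2}}{s^2+1/4}\prod_{a\le L}\cos(sw_a+ru_a)\,ds\,dr .
\]
The range $|s|>b^{-3/5}$ contributes $O(b^{3/5}b^{3/2})=o(b^2)$. In the remaining range put $s=b^{1/2}s'$ and $r=b^{3/2}r'$, so that $Vr^2/2=\kappa r'^2$. We have $\sin^2(z+z')\ge\frac12\sin^2z-z'^2$ and $\sum_{a\le L}u_a^2\le b^{-3}$. By \eqref{eq:sin}, the product is therefore at most
\[
 \exp\bigl(-c\min\{s'^2,b^{-2/5}\}+r'^2/2\bigr)
\]
in absolute value. Since $\kappa>1$, the range $s'^2>b^{-2/5}$ is negligible, and dominated convergence applies to the rest.

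The numbers $b^{1/2}w_a$ and $b^{3/2}u_a$ tend to zero uniformly. So for fixed $s',r'$ the product tends to $\exp\bigl(-\frac12\int_0^{\log2}(s'w+r'u)^2\bigr)$. The Gaussian integral now gives \eqref{eq:Wsum}, with $\Delta$ replaced by
\begin{equation}\label{eq:det}
 \Bigl(\int w^2\Bigr)\Bigl(2\kappa+\int u^2\Bigr)-\Bigl(\int uw\Bigr)^2,
\end{equation}
where the integrals are over $(0,\log2)$. The substitution $z=e^x-1$ gives
\begin{align*}
 \int w^2&=\int_0^1\frac{(\log z)^2}{1+z}\,dz=\frac32\zeta(3),\\
 \int u^2&=\frac14\int_0^1\Bigl(\frac1{z^2}+\frac1z\Bigr)\log^2(1+z)\,dz
 =\frac14\Bigl(\frac{\pi^2}6-2(\log2)^2+\frac{\zeta(3)}4\Bigr).
\end{align*}
Since $u=-xw'/2$, integration by parts gives $\int uw=\frac14\int w^2$. Hence \eqref{eq:det} equals $\Delta$.
\end{proof}

\subsection{Coupling partitions with no common part}
The following lemma takes the place of complementation. Put $\delta=b^{1/30}$.

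\begin{lemma}[Disjoint coupling]\label{lem:couple}
Let $n$ be large, $L=L_1$ and $\eps\in\cE$. Suppose that $\rho_m(\eps)$ and $\rho_{m'}(-\eps)$ are both at least $\delta b^{3/2}$. Then $\lambda\sim\Pp_{m,\eps}$ and $\lambda'\sim\Pp_{m',-\eps}$ can be coupled so that $I(\lambda,\lambda')=0$ with probability at least $1-2\delta$.
\end{lemma}
\begin{proof}
The two partitions have no common part $a\le L$. Reveal the multiplicities of $L+1,L+2,\dots$ in this order, and leave those of $1,\dots,L$ until the end. For $a>L$ put
\[
 D_a=\Pp(N=m\mid\eps,X_{L+1},\dots,X_{a-1}).
\]
Call the process \emph{bad} if $D_a<\delta\rho_m(\eps)$ for some $a$. Stopping at the first such $a$ shows that $\Pp(\text{bad and }N=m\mid\eps)\le\delta\rho_m(\eps)$. So the process is bad with $\Pp_{m,\eps}$-probability at most $\delta$.

Suppose that $D_a\ge\delta\rho_m(\eps)$, so that $D_a\ge\delta^2b^{3/2}$. Let $S=\sum_{j\le L}jX_j+\sum_{j\ge a}jX_j$ be the unrevealed part of $N$, and let $r$ be the value it must take for $N=m$. Then $\Pp(S=r\mid\eps)=D_a$. The geometric distribution is memoryless, so
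\[
 \Pp_{m,\eps}(X_a\ge1\mid X_{L+1},\dots,X_{a-1})=e^{-ab}\,\frac{\Pp(S=r-a\mid\eps)}{\Pp(S=r\mid\eps)} .
\]
By Fourier inversion and Lemma~\ref{lem:local}(1), the numerator and denominator differ by at most
\[
 \int_{-\pi}^\pi a|s|\exp(-c\min\{b^{-3}s^2,b^{-1}\})\,ds\le Cab^3 .
\]
The conditional probability is therefore at most
\[
 e^{-ab}\bigl(1+Cab^{3/2}\delta^{-2}\bigr)\le\exp\bigl(-ab(1-Cb^{13/30})\bigr)\le\tfrac12 .
\]
The last step uses $ab\ge\log2+b^{2/5}-b$, which holds because $a>L_1$.

The same statements hold for $\lambda'$. Run the two processes together. At each step, make the events $m_\lambda(a)\ge1$ and $m_{\lambda'}(a)\ge1$ disjoint whenever their conditional probabilities sum to at most one. Then $I(\lambda,\lambda')=0$ unless one of the processes is bad.
\end{proof}

\subsection{The case $t=1$}
\emph{The construction.}
Take $L=L_0$. Let $\mathcal W_n$ consist of the partitions of $n$ with $W>0$, together with those having $W=0$ and $\eps_1=1$. Two partitions with no common part have sign vectors satisfying $\eps+\eps'\le0$. As all weights are nonnegative, they cannot both lie in $\mathcal W_n$. So $\mathcal W_n$ is intersecting.

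From each pair $\pm\eps$ exactly one sign vector is omitted, and it has $e^{W/2}=e^{-|W|/2}$. By \eqref{eq:number} and Lemmas~\ref{lem:norm}--\ref{lem:signs},
\begin{equation}\label{eq:answer}
 p(n)-|\mathcal W_n|=Z_Le^{bn}\Bigl(\tfrac12\E\bigl[e^{-|W|/2}g(\eps)\bigr]+o(b^2)\Bigr)
 \sim\frac{Bb^2}{\pi\sqrt\Delta}=C_1n^{-9/8}e^{2\sqrt{\kappa n}} .
\end{equation}
Here the error $o(b^{3/2})$ in Lemma~\ref{lem:local}(2) contributes $o(b^2)$ because of \eqref{eq:Wpoint}.

\emph{Optimality.}
Take $L=L_1$, and let $\cC$ be the complement in $P_n$ of an intersecting family. We claim that, uniformly for $\eps\in\cE$,
\[
 \rho_n(\eps)\Pp_{n,\eps}(\cC)+\rho_n(-\eps)\Pp_{n,-\eps}(\cC)\ge g(\eps)-o(b^{3/2}).
\]
If one of $\rho_n(\pm\eps)$ is smaller than $\delta b^{3/2}$, then $g(\eps)=o(b^{3/2})$ by Lemma~\ref{lem:local}(2), and the claim is trivial. Otherwise Lemma~\ref{lem:couple} applies. Of two partitions with no common part, at least one lies in $\cC$. Hence $\Pp_{n,\eps}(\cC)+\Pp_{n,-\eps}(\cC)\ge1-2\delta$, and the claim again follows from Lemma~\ref{lem:local}(2).

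Now use \eqref{eq:number} and $e^{\pm W/2}\ge e^{-|W|/2}$, and average over $\eps$. We obtain
\[
 |\cC|\ge\tfrac12Z_Le^{bn}\,\E\bigl[e^{-|W|/2}\bigl(g(\eps)-o(b^{3/2})\bigr);\,\eps\in\cE\bigr]
 \sim\frac{Bb^2}{\pi\sqrt\Delta}.
\]
Together with \eqref{eq:answer}, this proves the assertions for $t=1$.

\subsection{The case $t\ge2$}
Put $k=t-1$. We must show that $p(n)-M(n,t)\asymp_tBb^2\,b^{-k/4}$.

\emph{The construction.}
Take $L=L_0$, $h=\frac12\log(1/b)$ and $r_a=w_a/h$. Since $0\le w_a\le\log(1/b)$, we have $0\le r_a\le2$. By \eqref{eq:frankl}, the partitions of $n$ with
\[
 \sum_{a\le L}Y_{r_a}(m_\lambda(a))>k
\]
form a $t$-intersecting family. Considering the multiplicities $0$, $1$ and at least $2$ separately, we find that
\[
 h\sum_{a\le L}Y_{r_a}(X_a)=W-2D,\qquad\text{where } D=\sum_{a\le L:\,X_a=1}(w_a-h)_+ .
\]
So the omitted partitions are those with $W\le y:=hk+2D$. Only values $a<b^{-1/2}$ contribute to $D$.

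By \eqref{eq:model} and \eqref{eq:tailpoint}, the number of omitted partitions is
\[
 Z_Le^{bn}\,\E\bigl[e^{W/2};\,W\le y,\ N=n\bigr]\le CBb^{3/2}\,\E\bigl[e^{y/2}e^{-|W-y|/2}\bigr].
\]
Condition on the $X_a$ with $a\le L_0/2$, which fixes $y$, and apply \eqref{eq:Wpoint}. The bound becomes $CBb^2e^{hk/2}\,\E e^D$. Since $\Pp(X_a=1)e^{w_a}\le1$, we have
\[
 \E e^D\le\prod_{a<b^{-1/2}}(1+e^{-h})\le e .
\]
As $e^{hk/2}=b^{-k/4}$, this proves the upper bound on $p(n)-M(n,t)$.

\emph{Optimality.}
Take $L=L_1$, and let $\cC$ be the complement in $P_n$ of a $t$-intersecting family. Let $\eta>0$ be a small absolute constant, and put $A=\lfloor\eta b^{-1/2}\rfloor$. Let $\cE'$ consist of the $\eps\in\cE$ such that $g(\eps)\ge\eta b^{3/2}$ and $\eps_a=-1$ for at least $A/3$ values $a\le A$. The last condition fails with probability at most $e^{-cA}$. By Lemma~\ref{lem:signs}, if $\eta$ is small enough and $n$ is large in terms of $t$, then
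\begin{equation}\label{eq:restricted}
 \E\bigl[e^{-|W+k\log A|/2}g(\eps);\,\eps\in\cE'\bigr]\ge cb^2 .
\end{equation}

Fix $\eps\in\cE'$ and a $k$-set $T\subseteq\{a\le A:\eps_a=-1\}$, and put $m=n-\sigma(T)$. Then $e^{bm}\sim e^{bn}$. By Lemma~\ref{lem:local}(2), both $\rho_m(\eps)$ and $\rho_n(-\eps)$ are at least $g(\eps)/2$. Call $\lambda$ \emph{clean} if no $a\le A$ has multiplicity exactly one in $\lambda$. Since $\Pp(X_a=1\mid\eps)\le ab$, the bound \eqref{eq:tailpoint} gives
\[
 \Pp_{m,\eps}(\lambda\text{ is not clean})\le\frac{Cb^{3/2}}{\rho_m(\eps)}\sum_{a\le A}ab\le C\eta\le\frac14 .
\]
Couple $\lambda\sim\Pp_{m,\eps}$ and $\lambda'\sim\Pp_{n,-\eps}$ by Lemma~\ref{lem:couple}. If $I(\lambda,\lambda')=0$, then $I(\lambda\uplus T,\lambda')=k<t$, so one of $\lambda\uplus T$ and $\lambda'$ lies in $\cC$. For each $\eps\in\cE'$, therefore, at least one of the following holds:
\begin{enumerate}
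\item[(a)] $\Pp_{n,-\eps}(\cC)\ge1/3$;
\item[(b)] $\Pp_{m,\eps}(\lambda\text{ is clean and }\lambda\uplus T\in\cC)\ge1/3$ for every such $T$.
\end{enumerate}
By \eqref{eq:number}, case (a) produces at least $c\,2^{-L}Be^{-W/2}g(\eps)$ members of $\cC$. Case (b) produces at least $c_t2^{-L}BA^ke^{W/2}g(\eps)$ members, where $c_t>0$ depends only on $t$.

In case (a), a partition determines $\eps$. In case (b), the set $T$ consists of the values $a\le A$ with multiplicity one in $\lambda\uplus T$, so this partition determines $T$, $\lambda$ and $\eps$. Each member of $\cC$ is thus produced at most twice. Since
\[
 \min\{e^{-W/2},A^ke^{W/2}\}=A^{k/2}e^{-|W+k\log A|/2},
\]
summing over $\eps\in\cE'$ and using \eqref{eq:restricted} gives $|\cC|\ge c_t'Bb^2A^{k/2}$ for some $c_t'>0$. As $A^{k/2}\asymp_tb^{-k/4}$, this completes the proof of Theorem~\ref{thm:omit}.\qed

\section{Concluding remarks}\label{sec:conclude}
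The last construction works for all $t$ with an absolute constant, so $p(n)-M(n,t)\le Cn^{(t-10)/8}e^{2\sqrt{\kappa n}}$ for all $t$ once $n$ is large. Since $M(n,t)\le M(n,1)$, it follows that
\[
 \log\bigl(p(n)-M(n,t)\bigr)\sim2\sqrt{\kappa n}\qquad\text{whenever }t=o(\sqrt n/\log n).
\]

Our results are asymptotic, and we have not determined $M(n,t)$ exactly. Three more specific questions remain. First, $\Phi$ can be approximated to any accuracy by the concave programs of Remark~\ref{rem:program}, but we know no closed form for $\Phi$ or $\Phi_\infty$. Second, Frankl-type families are optimal up to a constant factor by Remark~\ref{rem:balls}, and we have not decided whether they attain \eqref{eq:main}. Third, the leading constant in Theorem~\ref{thm:omit} is open for fixed $t\ge2$.

\end{document}
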